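# A short proof of the complete Crouzeix inequality for 3×3 matrices with elliptic numerical range centered at an eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, constructive proof of a theorem of Glader, Kurula and Lindström. In a suitable orthonormal basis, an explicit diagonal similarity turns the conformal image of the matrix into a contraction. Checking this takes one application of the arithmetic–geometric mean inequality. The required estimate for the conformal map comes from the substitution $z\mapsto 2z^2-1$, with no formula for the map.

## 1. Introduction

Let $W(A)=\{x^*Ax:\|x\|=1\}$ be the numerical range of a matrix $A$, and let $\mathbb D$ be the open unit disk. For a polynomial $P(z)=\sum_k B_kz^k$ with coefficients in $M_m(\mathbb C)$, put $P(A)=\sum_k B_k\otimes A^k$. Matrix norms are operator norms. By an *ellipse* we mean a filled ellipse, which may be a disk, a segment or a point.

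**Theorem.** *Let $A\in M_3(\mathbb C)$, and suppose that $W(A)$ is an ellipse centered at an eigenvalue of $A$. Then*
$$
\|P(A)\|\le 2\max_{z\in W(A)}\|P(z)\| \tag{1}
$$
*for every matrix-valued polynomial $P$. The hypothesis holds for every matrix*
$$
\begin{pmatrix}a&b_1&0\\c_1&a&b_2\\0&c_2&a\end{pmatrix},\qquad a,b_k,c_k\in\mathbb C. \tag{2}
$$

### Earlier proofs

The theorem is due to Glader, Kurula and Lindström [5]. They divide a two-parameter family of triangular matrices into four regions and construct a similarity on each. The verification uses an infinite product for the conformal map and polynomial inequalities of high degree, with the help of computer algebra.

More general results are now known. Crouzeix's conjecture [3], which is (1) for all square $A$ and scalar $P$, was proved by Jin [6] and by Lorist and Schwenninger [9]. The matrix-valued inequality was proved in dimension three by Åhag, Czyż and Virtanen [1] and by Looi [8], and in all dimensions by OpenAI [12].

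The simplest proofs I know that yield the full theorem are the following two.

- Looi [8] proves a bound for columns of functions, using the double-layer potential and an iteration over products of columns. He reduces to that case through an extremal function, a matrix Möbius variation and a dimension count.
- The direct proof in [12] uses an exterior conformal map, Faber expansions, two positive boundary kernels, and Hilbert–Schmidt estimates for functionals built from singular vectors.

### What is new

The contribution is a simpler proof for the class in the theorem. It rests on two observations.

1. In the basis given by Lemma 1, the similarity can always be taken diagonal. The whole parameter analysis of [5] then reduces to the fact that nonnegative numbers with $\alpha+\beta\le4$ satisfy $\alpha\beta\le4$.
2. Both conformal estimates used in [5] follow from a single doubling identity, which has a proof of a few lines (Lemma 2).

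The proof needs no boundary integrals, extremal functions, series expansions or machine computation. Unlike the two arguments above, it exhibits the similarity, but it does not reach their generality. Section 5 shows that the same calculation gives the best constant for each noncircular ellipse.

The strategy of combining a conformal map, a similarity and von Neumann's inequality is standard, and is the one used in [5]. Li [7] used a diagonal similarity for the Toeplitz subfamily ($s=t$ in Lemma 1) and found its exact constant. The doubling identity is Landen's classical transformation, which appears in [7] with a theta-function proof. For $2\times2$ matrices, a different way to avoid the formula for the conformal map is given in [10]. I have not had access to the full text of Li's thesis (see [7]), and I claim no priority for the normal form or for the constant in Section 5.

### Tools

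Besides basic linear algebra and complex analysis, including convexity of $W(A)$ and the Riemann mapping theorem, we use the following.

**Von Neumann's inequality** [13, Chapter 3]. If $\|T\|\le1$, then $\|G(T)\|\le\sup_{\mathbb D}\|G\|$ for every matrix-valued polynomial $G$.

If the eigenvalues of the matrix $T$ lie in $\mathbb D$, this extends to every bounded holomorphic matrix-valued $G$ on $\mathbb D$: approximate $G(rz)$ by its Taylor polynomials and let $r\uparrow1$. The classical case in which $W(A)$ is a disk also uses the matrix Fejér–Riesz theorem, stated where it is needed.

For $\rho>1$, let
$$
E_\rho=\{z:|z-1|+|z+1|<\rho+\rho^{-1}\}=\{\tfrac12(\rho w+\rho^{-1}\bar w):w\in\mathbb D\}.
$$
This is the open ellipse with foci $\pm1$ and semi-axes $(\rho\pm\rho^{-1})/2$.

## 2. A normal form

**Lemma 1.** *Let $A\in M_3(\mathbb C)$ be singular with $W(A)=\overline{E_\rho}$. Then $A$ has eigenvalues $0,\pm1$ and is unitarily similar to*
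$$
\begin{pmatrix}0&\rho s&0\\ s/\rho&0&\rho t\\0&t/\rho&0\end{pmatrix},\qquad s,t\ge0,\quad s^2+t^2=1. \tag{3}
$$

*Proof.* Put $N=(\rho A-\rho^{-1}A^*)/(\rho^2-\rho^{-2})$, so that $A=\rho N+\rho^{-1}N^*$. The second description of $E_\rho$ gives $W(2N)=\overline{\mathbb D}$. Hence, for $u\in\mathbb C$, the Hermitian matrix $uN+\bar uN^*$ has extreme eigenvalues $\pm|u|$, and its third eigenvalue equals its trace. Thus
$$
\det(\lambda I-uN-vN^*)=(\lambda^2-uv)\bigl(\lambda-\operatorname{tr}(uN+vN^*)\bigr) \tag{4}
$$
whenever $v=\bar u$. Both sides are polynomials, so (4) holds for all $u,v\in\mathbb C$.

Taking $(u,v)=(\rho,\rho^{-1})$ shows that $A$ has eigenvalues $\pm1$ and $\operatorname{tr}A$. Since $A$ is singular, $\operatorname{tr}A=0$. So $\operatorname{tr}N=0$, and the right side of (4) is $\lambda^3-uv\lambda$.

Taking $(u,v)=(1,0)$ shows that $N$ is nilpotent. In a suitable orthonormal basis, therefore,
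$$
N=\begin{pmatrix}0&s&r\\0&0&t\\0&0&0\end{pmatrix}.
$$
The coefficient of $u^2v$ in (4) gives $st\bar r=0$. If $st=0$, then $N^2=0$ and $N$ has rank one, so in another orthonormal basis only its $(1,2)$ entry is nonzero. In either case we may assume $r=0$. A diagonal unitary makes $s,t\ge0$, and the coefficient of $uv\lambda$ gives $s^2+t^2=1$. ∎

## 3. The conformal map at a focus

Let $f_\rho:E_\rho\to\mathbb D$ be the conformal bijection with $f_\rho(0)=0$ and $f_\rho'(0)>0$. By uniqueness, it is odd and is real on the real axis. Being injective, it is increasing there. So
$$
\gamma(\rho):=f_\rho(1)\in(0,1).
$$

**Lemma 2.** *For $\rho>1$, write $\gamma=\gamma(\rho)$ and $\delta=\gamma(\rho^2)$. Then*
$$
\gamma^2=\frac{2\delta}{1+\delta^2} \tag{5}
$$
*and $\rho\gamma\le2$. If $\rho\ge\sqrt2$, then*
$$
\gamma^2(\rho^2+4\rho^{-2})\le4. \tag{6}
$$

*Proof.* Let $Q(z)=2z^2-1$. The identity
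$$
(|z-1|+|z+1|)^2=|Q(z)-1|+|Q(z)+1|+2
$$
shows that $E_\rho=Q^{-1}(E_{\rho^2})$. Since $f_\rho^2$ is even, we can write $f_\rho(z)^2=\varphi(Q(z))$, where $\varphi$ maps $E_{\rho^2}$ holomorphically onto $\mathbb D$. The map $\varphi$ is injective, because $f_\rho(z)^2=f_\rho(w)^2$ forces $z=\pm w$. Also $\varphi(-1)=0$. Hence $\varphi\circ f_{\rho^2}^{-1}$ is an automorphism of $\mathbb D$ vanishing at $-\delta$, and
$$
|\varphi|=\left|\frac{f_{\rho^2}+\delta}{1+\delta f_{\rho^2}}\right|.
$$
Evaluating at $1$ gives (5).

Put $K(\rho)=\rho\gamma(\rho)$ and $M=\sup_{\rho>1}K(\rho)$. On $\partial E_\rho$ we have $|z|\ge(\rho-\rho^{-1})/2$, so the maximum principle for $f_\rho(z)/z$ gives $\gamma\le2/(\rho-\rho^{-1})$. Thus $K(\rho)\le2+\gamma/\rho<3$, and $M$ is finite. By (5), $K(\rho)^2\le2K(\rho^2)$. Hence $M^2\le2M$, that is, $M\le2$.

If $\rho\ge\sqrt2$, it follows that $\delta\le2\rho^{-2}\le1$. The right side of (5) increases with $\delta$ on $[0,1]$, and replacing $\delta$ by $2\rho^{-2}$ gives (6). ∎

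## 4. Proof of the theorem

The hypothesis and the conclusion are invariant under unitary similarity and under $A\mapsto\mu A+\nu I$ with $\mu\ne0$. So, unless $W(A)$ is a point, a segment or a disk, we may assume that $W(A)=\overline{E_\rho}$ and that $A$ is the matrix (3). Let $\gamma=\gamma(\rho)$.

**The similarity.** We construct a diagonal matrix $S$ with
$$
I\le S\le2I,\qquad \|\gamma SAS^{-1}\|\le1. \tag{7}
$$

If $\rho\le\sqrt2$, take $S=\operatorname{diag}(1,\rho,\rho^2)$. Then $SAS^{-1}$ is real symmetric with eigenvalues $0,\pm1$, so (7) holds.

If $\rho>\sqrt2$, take $S=\operatorname{diag}(1,d,2)$, with $d>0$ to be chosen. Then
$$
\gamma SAS^{-1}=\gamma\begin{pmatrix}0&\rho s/d&0\\ ds/\rho&0&d\rho t/2\\0&2t/(\rho d)&0\end{pmatrix}.
$$
The norm of a matrix with this zero pattern is the larger of the lengths of its middle column and its middle row. Here their squares are $\alpha/d^2$ and $\beta d^2/4$, where
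$$
\alpha=\gamma^2(\rho^2s^2+4\rho^{-2}t^2),\qquad \beta=\gamma^2(4\rho^{-2}s^2+\rho^2t^2).
$$
By (6), $\alpha+\beta\le4$, and hence $\alpha\beta\le4$. Choose $d^2=\max(1,\alpha)$. Then
$$
1\le d\le2,\qquad \alpha\le d^2,\qquad \beta d^2=\max(\beta,\alpha\beta)\le4,
$$
which proves (7).

**The inequality.** The contraction $T=\gamma SAS^{-1}$ has the distinct eigenvalues $0,\pm\gamma$, all in $\mathbb D$. The function $G=P\circ f_\rho^{-1}$ satisfies $G(\gamma\lambda)=P(\lambda)$ for $\lambda=0,\pm1$. Therefore $G(T)=P(SAS^{-1})$, and von Neumann's inequality gives
$$
\|P(A)\|=\|(I\otimes S)^{-1}G(T)(I\otimes S)\|\le\|S^{-1}\|\,\|S\|\sup_{\mathbb D}\|G\|\le2\max_{W(A)}\|P\|. \tag{8}
$$

**Points and segments.** We may assume $W(A)\subset\mathbb R$. Then $A$ is Hermitian, and (1) holds with constant $1$.

**Disks.** This case is a classical result of Okubo and Ando [11]. For completeness we prove it, by way of a factorization due to Ando [2]. Assume $W(A)=\overline{\mathbb D}$.

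The matrix Fejér–Riesz theorem [14] says that a matrix trigonometric polynomial of degree at most $n$, positive semidefinite on $|\zeta|=1$, equals $R(\zeta)^*R(\zeta)$ there for some matrix polynomial $R$ of degree at most $n$. Hence
$$
I-\tfrac12(\zeta A+\bar\zeta A^*)=(U-\zeta V)^*(U-\zeta V)\qquad(|\zeta|=1)
$$
for some matrices $U,V$. That is, $A=2U^*V$ and $U^*U+V^*V=I$.

Let $S=\psi(V^*V)$, where $\psi(y)=\max(1,2\sqrt y)$. On $[0,1]$ we have $1\le\psi\le2$, $(1-y)\psi(y)^2\le1$ and $4y\le\psi(y)^2$. These give $I\le S\le2I$, $\|US\|\le1$ and $\|2VS^{-1}\|\le1$. So $SAS^{-1}=(US)^*(2VS^{-1})$ is a contraction, and von Neumann's inequality gives (1).

**The matrices (2) satisfy the hypothesis.** We may take $a=0$, and then $\det A=0$. The support function of the convex set $W(A)$ in the direction $e^{i\theta}$ is the largest eigenvalue of $\frac12(e^{-i\theta}A+e^{i\theta}A^*)$, namely
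$$
\tfrac12\Bigl(|e^{-i\theta}b_1+e^{i\theta}\bar c_1|^2+|e^{-i\theta}b_2+e^{i\theta}\bar c_2|^2\Bigr)^{1/2}.
$$
This is the square root of a positive semidefinite quadratic form in $(\cos\theta,\sin\theta)$, so it is the support function of an ellipse centered at $0$. The proof is complete. ∎

## 5. Complement: the best constant for each ellipse

This section is not needed for the theorem. It shows that the constant computed by Li [7] for the Toeplitz subfamily is valid for the whole class.

**Proposition.** *Fix $\rho>1$. The smallest constant that can replace $2$ in (1) for all singular $A\in M_3(\mathbb C)$ with $W(A)=\overline{E_\rho}$ is $\kappa=\rho^2\gamma(\rho^2)$. Moreover, $\kappa<2$.*

*Proof.* Since $E_\rho\subset\rho\mathbb D$, Schwarz's lemma for $f_\rho^{-1}/\rho$ gives $K(\rho)\ge1$. Thus $1\le K\le2$ on $(1,\infty)$. Write (5) as
$$
\Bigl(\frac{K(\rho)}2\Bigr)^2=\frac{K(\rho^2)/2}{1+\gamma(\rho^2)^2}.
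$$
Iterating and using $1\le K\le2$, we get
$$
K(\rho)=2\prod_{n\ge1}\bigl(1+\gamma(\rho^{2^n})^2\bigr)^{-2^{-n}}.
$$
By (5) we also have $\gamma(\sigma^2)\le\gamma(\sigma)^2\le\gamma(\sigma)$ for every $\sigma>1$. Comparing the products for $\rho$ and $\rho^2$ factor by factor gives
$$
1\le K(\rho)\le K(\rho^2)=\kappa<2.
$$

Let $A$ be as in (3), let $\gamma,\delta$ be as in Lemma 2, and take $S=\operatorname{diag}(1,d,\kappa)$. The middle column and middle row of $\gamma SAS^{-1}$ have squared lengths $\alpha/d^2$ and $\beta d^2/\kappa^2$, where now
$$
\alpha=K(\rho)^2(s^2+\delta^2t^2),\qquad \beta=K(\rho)^2(\delta^2s^2+t^2).
$$
Both numbers are at most $\kappa^2$. By (5), $\alpha+\beta=2\kappa$, so $\alpha\beta\le\kappa^2$. With $d^2=\max(1,\alpha)$ we obtain $I\le S\le\kappa I$ and $\|\gamma SAS^{-1}\|\le1$. The argument in (8) then gives the constant $\kappa$.

For sharpness, take $s=t=1/\sqrt2$, as in [7], and let $g=f_{\rho^2}\circ Q$, so that $|g|<1$ on $E_\rho$. The functions $g$ and $\delta Q$ agree at $0,\pm1$, so $g(A)=\delta(2A^2-I)$. The $(1,3)$ entry of this matrix is $2\delta\rho^2st=\kappa$. For $0<r<1$, Runge's theorem approximates $g(rz)$ uniformly on $\overline{E_\rho}$ by polynomials. Letting $r\uparrow1$ shows that no constant smaller than $\kappa$ works, even for scalar polynomials. ∎
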